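# Six dimensional QCD to all loops at $O(1/N_f)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading large $N_f$ term at every loop order of both $\overline{\rm MS}$ $\beta$-functions of six dimensional Quantum Chromodynamics (QCD). The expressions are in closed form and hold for any simple colour group and any ratio of the two couplings. They reproduce all ten $N_f$ dependent two loop coefficients. The terms are new from three loops for the coupling of the cubic field strength operator, and from four loops for the non-abelian part of the gauge $\beta$-function. We also obtain the scaling dimensions of the two dimension six gluonic operators at $O(1/N_f)$ in $d$ dimensions and show that their mixing matrix is triangular.

## 1 Introduction.

At large $N_f$ the Wilson-Fisher fixed point of QCD can be followed through a range of spacetime dimensions. Its equivalence with the non-abelian Thirring model was noted in [1]. Gracey extended the connection to six dimensions in [2] by renormalizing a gauge theory with four derivatives at two loops. This theory has a gauge coupling $g_1$ and a second coupling $g_2$ for the operator cubic in the field strength. Its one loop $\beta$-functions were confirmed by Casarin and Tseytlin, [3], and the eight dimensional theory was studied in [4]. The highest orders we are aware of are those of [5], which gives the three loop $\beta$-function of $g_1$ and the four loop renormalization of the abelian theory. The $\beta$-function of $g_2$ has remained at two loops.

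In four dimensions the highest power of $N_f$ is known at every loop order, for the abelian theory from [6] and for QCD from [7]. Those results do not determine the six dimensional $\beta$-functions. The exponent computed in [7] belongs to the dimension four operator, which is a mass term in six dimensions. Moreover, with several couplings the critical exponents fix only certain combinations of the coefficients, [8].

The purpose of this article is to compute the $N_f^{L-1}$ term at $L$ loops of both $\beta$-functions, for every $L$. The result is (6.1). We combine the summation of quark loops of [6] with the background field method, [9], and with short distance expansions of propagators, [10, 11, 12]. The calculation is analytic throughout. The only input from earlier computations is the one loop result at a single value of $g_2/g_1$, so the two loop results of [2] provide an independent test.

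The article is organized as follows. Section 2 fixes the notation. In section 3 the sum over loop orders is reduced to four $d$-dimensional quantities. The expansions needed for these are derived in section 4 and the quantities are evaluated in section 5. The $\beta$-functions, checks and critical exponents are in section 6, with concluding remarks in section 7. An appendix derives several traces.

## 2 Background.

We work in Euclidean space with $d=2\mu=6-2\epsilon$ and an antihermitian connection. Thus $F_{\alpha\beta}=[D_\alpha,D_\beta]$, and we set $j_\beta=D_\alpha F_{\alpha\beta}$. The Lagrangian is

$$L=uO_1+vO_2+\bar\psi\gamma_\alpha D_\alpha\psi,\qquad O_1=\tfrac12 j^a_\alpha j^a_\alpha,\qquad O_2=\tfrac12f^{abc}F^a_{\alpha\beta}F^b_{\beta\lambda}F^c_{\lambda\alpha}.\tag{2.1}$$

As in [2] the spinor trace of unity is 4 and the loop factor $(4\pi)^3$ is absorbed in the couplings. The couplings of [2] are given by $u=1/g_1^2$ and $u+v=g_2/(3g_1^3)$, [3].

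Let the derivatives of $u$ and $v$ with respect to the logarithm of the squared renormalization scale be $\epsilon u+\beta_u$ and $\epsilon v+\beta_v$. Then

$$\beta_1=-\tfrac12g_1^3\beta_u,\qquad \beta_2=3g_1^3(\beta_u+\beta_v)+3\frac{g_2}{g_1}\beta_1 .\tag{2.2}$$

We use the variables

$$n=T_FN_f,\qquad x=\frac{4ng_1^2}{15},\qquad h=\frac vu-\frac1{12}=\frac13\Big(\frac{g_2}{g_1}-\frac{13}4\Big).\tag{2.3}$$

At $h=0$ the one loop results of [2, 3] are

$$\beta_u=\frac{4n}{15}+\frac{83}{20}C_A,\qquad\beta_v=\frac n{45}+\frac{937}{2560}C_A.\tag{2.4}$$

Colour traces are divided by the Dynkin index and total derivatives are dropped. The two invariants of dimension six are

$$J={\rm tr}\,j\cdot j=-2O_1,\qquad Q={\rm tr}\,F_{\alpha\beta}F_{\beta\lambda}F_{\lambda\alpha}=-O_2 .$$

Define $\Sigma_{\alpha\beta}=[F_{\alpha\lambda},F_{\lambda\beta}]$ and $(dj)_{\alpha\beta}=D_\alpha j_\beta-D_\beta j_\alpha$. With $F\cdot G=F_{\alpha\beta}G_{\alpha\beta}$, the Bianchi identity gives

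$$D^2F=dj-2\Sigma,\quad {\rm tr}\,F\cdot\Sigma=-2Q,\quad{\rm tr}\,F\cdot dj=-2J,\quad X\equiv{\rm tr}(D_\lambda F_{\alpha\beta})^2=2J-4Q.\tag{2.5}$$

For a gauge covariant operator $A$ we transport both ends of its kernel along the straight line to the midpoint. The result is $\hat A(\xi)$, where $\xi$ is the separation and $r=\xi^2$. Its Fourier transform is the symbol $\sigma_A(k)$. Both are expanded in local fields at the midpoint, and a subscript denotes the dimension of a term. There are no terms of dimension one.

When the dimension six term of the symbol has degree $-d$, we write ${\rm res}\,A$ for its trace averaged over the sphere $k^2=1$. This is the coefficient of the logarithmic divergence of ${\rm Tr}A$, and it is cyclic, [13]. If $\langle\,\cdot\,\rangle$ denotes the trace averaged over the unit sphere, then

$${\rm res}\,AA'=\langle\sigma_A\sigma_{A'}\rangle=(2\pi)^d\langle\hat A(\xi)\hat A'(-\xi)\rangle\tag{2.6}$$

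at total dimension six. Set $\phi_\alpha=\xi_\beta F_{\beta\alpha}$ and let a prime denote $\xi\cdot D$. In symbols the same notation is used with $k$ in place of $\xi$. We need $\langle\phi'\cdot j\rangle=\langle(\xi\cdot j)^2\rangle=J/2\mu$ and

$$W\equiv\langle\phi'\cdot\phi'\rangle=\frac{2J-3Q}{2\mu(\mu+1)},\qquad\Theta\equiv\frac X{2\mu}-2W=\frac{(\mu-1)J-(2\mu-1)Q}{\mu(\mu+1)}.\tag{2.7}$$

We expand about a background in the gauge $D\cdot a=0$. Regard $D$ as a map from scalars to vectors and $F$ as a matrix acting on vectors. Define

$$\Delta_0=D^\dagger D,\qquad\Delta=-D^2-2F,\qquad P=1-D\Delta_0^{-1}D^\dagger,\qquad\Delta_T=P\Delta P .$$

Powers of $\Delta_T$ are understood to vanish on longitudinal fields. Gauge covariance of $j$ implies $\Delta D=D\Delta_0-j$. Hence $P\Delta(1-P)\Delta P$ begins at dimension six. We call this operator $\mathcal N$. Its trace is $\langle\mathcal N\rangle=-(2\mu-1)J/2\mu$.

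For transverse $a$ the variation of $j_\beta$ through second order is

$$-(\Delta a)_\beta+D_\alpha[a_\alpha,a_\beta]+[a_\alpha,D_\alpha a_\beta-D_\beta a_\alpha].$$

The quadratic part of $O_2$ is $\frac32(a,\Sigma a)-\frac32(f_{\beta\lambda},F_{\alpha\beta}f_{\lambda\alpha})$, where $f_{\alpha\beta}=D_\alpha a_\beta-D_\beta a_\alpha$. Integrating by parts gives the Hessians of $O_1$ and $O_2$ on transverse fields,

$$\begin{aligned}M_1&=\Delta_T^2+\mathcal N+Z,& Z&=2j\cdot D+2\,dj,\\ M_2&=-3Y,& Y&=\tfrac12\{\Delta,F\}+\tilde Y,\qquad\tilde Y=2B-j\cdot D-\Sigma .\end{aligned}\tag{2.8}$$

Here $B_{\alpha\beta}=\frac12\{D_\lambda,(D_{(\alpha}F_{\beta)\lambda})\}$, symmetrized with weight one half. We have omitted a term $\delta_{\alpha\beta}F\cdot F$. Dimension four terms which are symmetric in the Lorentz indices never contribute, since they can only meet an antisymmetric dimension two term.

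## 3 Large $N_f$ counterterms.

The quark determinant adds $cK$ to the Hessian, where

$$c=\frac{8n\,\Gamma(2-\mu)\Gamma^2(\mu)}{(4\pi)^{\mu-3}\Gamma(2\mu)}=-\frac{4n}{15\epsilon}+O(1).$$

The operator $K$ is normalized to have free symbol $(k^2)^{\mu-1}P_0$, with $P_0$ the free transverse projector. The graphs with $L$ loops and $L-1$ quark loops are generated by

$$\Gamma_1=\tfrac12{\rm Tr}\ln\mathcal M-\tfrac12{\rm Tr}\ln\Delta_0,\qquad\mathcal M=u_0M_1+v_0M_2+cK,\tag{3.1}$$

where the first trace is over transverse fields. The second trace affects only the one loop constants (2.4).

In $\mathcal M$ the bare couplings need contain only the quark loop counterterms. At unit renormalization scale they are

$$u_0=u\Big(1+\frac x\epsilon\Big),\qquad v_0=\frac{u_0}{12}+w,\qquad w=uh .\tag{3.2}$$

No other subtraction is needed, because the quark self-energy and vertex divergences cancel by the background Ward identity.

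We write the trace as an integral of the symbol over $k$ and split it at a momentum far above the scales of the background. At fixed $k$ the symbol is finite as $\epsilon\to0$. So poles come only from the outer region, where the short distance expansion of $K$ applies.

That expansion contains local functions of the background and expectation values of quark operators. Only gauge invariant scalars survive the trace and angular average. Up to dimension six the only such quark operator allowed by chirality is $\bar\psi\gamma\cdot D\psi$, whose expectation value vanishes. Local terms give poles only at dimension six.

Let $f/(k^2)^3$ be the averaged dimension six term of the symbol of $\ln\mathcal M$. Put $z=u_0+c(k^2)^{-\epsilon}$, so that the free symbol of $\mathcal M$ is $(k^2)^2zP_0$. Changing variable from $k$ to $z$, the outer region gives

$$-\frac{15\,\Omega(-\epsilon)}{16n}\int_{u_0}^{z_0}dz\,f,\qquad\Omega(x)=\frac{(1+x)\Gamma(6+2x)}{15\,\Gamma(1-x)\Gamma^3(3+x)},\tag{3.3}$$

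where $z_0$ is the value of $z$ at the splitting point.

The function $f$ is a polynomial in $u_0/z$ and $w/z$. It is at most cubic in $w$, since $M_2$ begins at dimension two. As $\epsilon\to0$ the variables $z$, $\epsilon u_0$ and $w$ remain finite and independent, and $f$ remains finite. Therefore

$$f=\sum_{i,l}f_{il}(\epsilon)\Big(\frac{\epsilon u_0}z\Big)^i\Big(\frac wz\Big)^l$$

with every $f_{il}$ regular at $\epsilon=0$.

The upper limit of (3.3) then has no poles. At the lower limit the terms with $l\le1$ and $i+l\ge2$ are proportional to $\epsilon^iu_0$ or $\epsilon^iw$, which are finite. The remaining terms are

$$\frac{15\,\Omega(-\epsilon)}{16n}\Big[f_{00}u_0+(u_0m_1+v_0m_2)\ln\frac{u_0}u-\frac{w^2}{u_0}I_2-\frac{w^3}{u_0^2}I_3\Big].\tag{3.4}$$

Here $m_1$ and $m_2$ come from the $1/z$ term of $f$. If $f^{(l)}$ is the coefficient of $w^l$, then

$$m_i={\rm res}\,M_iK^{-1},\qquad I_l=u_0^{l-1}\int_{u_0}^\infty dz\,f^{(l)} .\tag{3.5}$$

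The counterterm is minus the pole part of (3.4), and an $L$ loop term of a $\beta$-function is $L$ times its simple pole. Since $u/n=4/(15x)$, this amounts to differentiating with respect to $x$ at fixed $u/n$. Order by order in $x$, the simple pole of $g(\epsilon)/(\epsilon+x)$ has residue $g(-x)$ for any regular $g$. Hence

$$\begin{aligned}\beta_uO_1+\beta_vO_2={\rm const}-\frac14\Big[&\int_0^xdx\,\Omega\,\frac{m_1+\frac1{12}m_2}{3-\mu}+h\,\Omega m_2\\&+h^2\frac d{dx}(x\Omega I_2)+h^3\frac{d^2}{dx^2}(x^2\Omega I_3)\Big],\end{aligned}\tag{3.6}$$

with $\Omega=\Omega(x)$ and $\mu=3+x$ throughout. The constant is fixed by (2.4).

It remains to separate the colour factors. A symmetric rank four tensor from a quark loop can only be contracted with $\delta^{ab}$ or $f^{abc}$ at this dimension. So $f$ is linear in $C_F$ and $C_A$ with group independent coefficients, which we can read off from $SU(N)$.

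For $U(N)$ the ring of gluon propagators has two colour faces. A face carrying background fields has dimension at least four, so at dimension six one face is empty. This leaves a vector field in the fundamental representation whose quark loop has one dressed and one free propagator. We call this the *planar* problem, and its weight is $C_A$.

The $U(1)$ gluon, for which both quark propagators are dressed, must then be removed. Its mixing with the other gluons first matters at dimension eight. This *abelian* problem has weight $C_F-\frac12C_A$ and contributes only to $m_1$.

## 4 Short distance expansions.

We denote the action of $\frac12\{D_\alpha,\cdot\}$ and $[D_\alpha,\cdot]$ on kernels by $\nabla_\alpha$ and $\bar\nabla_\alpha$. Varying the straight Wilson line inserts $\phi_\alpha$ at the points $\theta\xi$, $|\theta|\le\frac12$, with weights $\theta$ and 1 respectively. The terms we need are

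$$\begin{aligned}\nabla_\alpha\hat A&=\partial_\alpha\hat A+\tfrac18[\phi_\alpha,\hat A]+\tfrac1{24}\{\phi'_\alpha,\hat A\}+\dots,\\ \bar\nabla_\alpha\hat A&=D_\alpha\hat A+\tfrac12\{\phi_\alpha,\hat A\}+\tfrac18[\phi'_\alpha,\hat A]+\tfrac1{48}\{\phi''_\alpha,\hat A\}+\dots\end{aligned}\tag{4.1}$$

The heat kernel expansion, [10], gives the kernel of $(-D^2-E)^s$ as

$$N_sr^{-\mu-s}\sum_\ell\frac{(r/4)^\ell H_\ell}{(\mu+s-1)\cdots(\mu+s-\ell)},\qquad N_s=\frac{4^s\Gamma(\mu+s)}{\pi^\mu\Gamma(-s)}.\tag{4.2}$$

Here $H_0=1$ and

$$(\ell+\xi\cdot\partial)H_\ell=(\nabla^2+\tfrac14\bar\nabla^2)H_{\ell-1}+\tfrac12\{E,H_{\ell-1}\},$$

where $E$ acts at the two endpoints. Through dimension four the solution is

$$H_1=E-\tfrac16\xi\cdot j+\tfrac1{24}E''+\tfrac1{12}\phi\cdot\phi,\qquad H_2=\tfrac12E^2+\tfrac16D^2E+\tfrac1{12}F\cdot F.\tag{4.3}$$

At dimension six we need only the colour trace, and terms linear in $E$ will drop out. Averaging the terms without $E$ over angles, the recursion gives

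$$H_1\to-\frac W{360},\qquad H_2\to\frac{3\chi}{4\mu}-\frac{E'E'}{24},\qquad H_3\to\chi-\frac{(D_\lambda E)^2}{12}+\frac{E^3}6,\tag{4.4}$$

where $\chi=Q/90-J/60$.

For the quark let $G$ be (4.2) with $s=-1$ and $E=\frac12\gamma_{\alpha\beta}F_{\alpha\beta}$. The propagator is

$$S=-\tfrac12\{\gamma_\alpha,\nabla_\alpha G\}-\tfrac14[\gamma_\alpha,\bar\nabla_\alpha G].$$

Up to normalization, $r^\mu\hat S=\gamma_\alpha V_\alpha+\frac16\gamma_{\alpha\beta\lambda}A_{\alpha\beta\lambda}+\dots$ with $V_0=\xi$. Equations (4.1) to (4.3) give

$$\begin{aligned}V_3&=-\frac r{24(\mu-1)}\Big[\phi'+\xi\,(\xi\cdot j)+\frac{rj}{\mu-2}\Big],\qquad A_2=\frac{r\,\xi\wedge F}{4(\mu-1)},\\ A_4&=\frac r{96(\mu-1)}\Big[\xi\wedge F''+\frac r{\mu-2}\big(\xi\wedge(\Sigma+dj)-[\phi\wedge F]\big)\Big].\end{aligned}\tag{4.5}$$

The wedge denotes a cyclic sum of three terms, and $[\phi\wedge F]$ is the cyclic sum of $[\phi_\alpha,F_{\beta\lambda}]$. Both $V_2$ and $A_3$ vanish. The term $V_4$ consists of anticommutators of $F$ and does not contribute.

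The Dirac equation implies $\nabla_\alpha(r^{-\mu}V_\alpha)=0$ for $\xi\neq0$. Its averaged trace at dimension six gives

$$\langle\xi\cdot V_6\rangle=-\frac{\langle\phi'\cdot V_3\rangle}{72}=\frac1{1728(\mu-1)}\Big[W+\frac J{2\mu(\mu-2)}\Big].\tag{4.6}$$

We also record

$$\begin{aligned}\langle V_3\cdot V_3\rangle&=\frac1{576(\mu-1)^2}\Big[W+\frac{(\mu^2+2\mu-4)J}{2\mu(\mu-2)^2}\Big],\\ \tfrac13\langle(\xi\wedge F)\cdot A_4\rangle&=\frac\Lambda{96(\mu-1)},\qquad\Lambda=-\Theta-\frac{2(\mu-1)J}{\mu(\mu-2)}-\frac{2Q}\mu .\end{aligned}\tag{4.7}$$

In the planar problem the spinor trace of the quark loop gives

$$\hat K_{\alpha\beta}=-4(\mu-1)(2\mu-1)N_{\mu-2}\,r^{-2\mu}\big[\delta_{\alpha\beta}\,\xi\cdot V-V_\alpha\xi_\beta-V_\beta\xi_\alpha+\xi_\lambda A_{\lambda\alpha\beta}\big].\tag{4.8}$$

In the abelian problem the prefactor is the same. There the dimension six trace of the bracket is replaced by

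$$\begin{aligned}\mathcal K&=2(\mu-1)\langle2\xi\cdot V_6-V_3\cdot V_3\rangle-\tfrac23(\mu-3)\langle A_2\cdot A_4\rangle\\&=\frac{\mu-4}{288\mu(\mu^2-1)}\Big[\frac{(5\mu^2-9\mu+1)J}{(\mu-2)^2}-\frac{(\mu-4)Q}{\mu-1}\Big].\end{aligned}\tag{4.9}$$

From now on symbols are quoted at $k^2=1$. Their transverse parts at dimensions two and three are spanned by

$$\Phi=P_0FP_0,\qquad\iota=ik\cdot j\,P_0,\qquad b=P_0\sigma_BP_0,$$

where $(\sigma_B)_{\alpha\beta}=ik_\lambda D_{(\alpha}F_{\beta)\lambda}$. Their products are

$$\langle\iota\iota\rangle=-\frac{(2\mu-1)J}{2\mu},\quad\langle\iota b\rangle=-\frac J{2\mu},\quad\langle bb\rangle=-\frac X{4\mu}-\frac\Theta4,\quad q\equiv\langle\Phi^3\rangle=\frac{(2\mu-3)Q}{2\mu}.\tag{4.10}$$

With $\kappa=-(\mu-2)/(2(\mu-1))$, the transverse part of the Fourier transform of (4.8) is

$$P_0-\frac{(2\mu-1)(2\mu-3)}{2(\mu-1)}\Phi+\frac{2\mu-1}3\big[(\mu-1)\iota-\kappa(b-\iota)\big]+\dots$$

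Comparing with (A.2) we find $K=\Delta_T^{\mu-1}+\delta K$, where

$$\delta K=\kappa\,\Delta_T^{\mu/2-1}F\Delta_T^{\mu/2-1}+R,\qquad R_3=\frac{\mu\,[(2\mu^2-4\mu+3)\iota-2(\mu-2)b]}{6(\mu-1)}.\tag{4.11}$$

The operator $R$ is transverse and begins at dimension three.

## 5 Evaluation of the residues.

Let $A$ and $A'$ be hermitian, with dimension two transverse symbols $c_A\Phi$ and $c_{A'}\Phi$. Define $(A|A')={\rm res}\,\Delta_T^sA\Delta_T^sA'$, where $s$ is fixed by homogeneity. For unequal powers with the same sum,

$${\rm res}\,\Delta_T^sA\Delta_T^{s'}A'=(A|A')-\tfrac12(s-s')^2c_Ac_{A'}\Theta .\tag{5.1}$$

To see this, expand in commutators with $\ln\Delta_T$. Each commutator raises the dimension by at least one, so the series stops at second order. The first order term vanishes because the residue is real and conjugation exchanges $s$ and $s'$. The second order term needs only the leading symbol $-2ik\cdot D\,\Phi$ of the commutator, and $\langle(k\cdot D\,\Phi)^2\rangle=-\Theta$.

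Three residues which do not involve the quark loop are derived in the appendix. They are

$$\begin{aligned}t_0&\equiv{\rm res}\,\Delta_T^{3-\mu}=(\mu-3)\Big[(\mu-1)(\mu-2)\big((2\mu-1)\chi+\tfrac23J\big)-\frac{(\mu-1)J}6+\frac{(\mu-2)(4\mu-1)J}{4\mu}\Big],\\ t_1&\equiv{\rm res}\,F\Delta_T^{1-\mu}\Delta={\rm res}\,F\Delta_T^{\mu-1}\Delta^{3-2\mu}=(\mu-1)\Big[\frac{(4\mu^2-3\mu-9)J}{6\mu}+\frac23(\mu-2)Q\Big],\\ t_2&\equiv(F|F)=\frac{(\mu-2)J}2+\frac{(2\mu-3)(\mu+1)Q}{2\mu}.\end{aligned}\tag{5.2}$$

Two further residues contain $K$, and we evaluate them in coordinate space using (2.6).

The first is ${\rm res}\,\Delta^{4-2\mu}K$. The normalizations in (4.2) and (4.8) combine to

$$Z_0=-128(\mu-1)(\mu-2)^2(\mu-3)(2\mu-1)(2\mu-3).$$

This multiplies the sum of the following terms, labelled by the dimensions taken from the two kernels:

$$\begin{aligned}(0,6)&:\quad\frac1{864}\Big[W+\frac J{2\mu(\mu-2)}\Big],\\(3,3)&:\quad\frac{(\mu-1)J}{576\mu(\mu-2)(\mu-3)},\\(2,4)+(4,2)&:\quad\frac1{96(\mu-1)(\mu-3)}\Big[\frac Q{\mu(\mu-2)}-\Theta\Big],\\(6,0)&:\quad\frac1{\mu-3}\Big[\frac{(\mu-1)W}{720}+\frac{3(2\mu-3)\chi+\mu\Theta-J}{96\mu(\mu-2)}\Big].\end{aligned}$$

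By (A.1), replacing $\Delta$ with $\Delta_T$ adds $-(\mu-2)(2\mu-3)\langle\mathcal N\rangle$. Therefore

$$\begin{aligned}e_0\equiv{\rm res}\,\Delta_T^{4-2\mu}K=\frac{(\mu-2)(2\mu-1)(2\mu-3)}{90\mu(\mu+1)}\big[&(-44\mu^3+286\mu^2-287\mu+135)J\\&+12(3\mu^3-17\mu^2+39\mu-35)Q\big].\end{aligned}\tag{5.3}$$

The second is $e_1={\rm res}\,\frac12\{\Delta^{3-2\mu},F\}K$. Its normalization is $16(\mu-1)(\mu-2)(2\mu-1)(2\mu-3)$ and its terms are

$$\begin{aligned}(2,4)&:\quad-\frac\Lambda{96(\mu-1)},\\(4,2)&:\quad\frac\Theta{32(\mu-1)}-\frac Q{8\mu(\mu-2)},\\(6,0)&:\quad\frac{J+Q}{24\mu(\mu-2)}-\frac\Theta{12(\mu-2)}.\end{aligned}$$

These sum to

$$e_1=\frac{(\mu-1)(2\mu-1)(2\mu-3)}{3\mu(\mu+1)}\big[(\mu+3)J+(\mu-2)Q\big].$$

Between $F$ and $\delta K$ the difference between $\Delta$ and $\Delta_T$ first matters at dimension seven. So (5.1) gives $(F|\delta K)=e_1-t_1+\frac12(2\mu-3)^2\kappa\Theta$, that is

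$$(F|\delta K)=\frac{(8\mu^3-6\mu^2-14\mu+15)J}{12(\mu+1)}+\frac{(\mu-2)(8\mu^4-32\mu^3+16\mu^2+26\mu-15)Q}{12\mu(\mu^2-1)}.\tag{5.4}$$

We now expand $K^{-1}$ in powers of $\delta K$. In the planar problem

$$m_2=-3\big[{\rm res}\,Y\Delta_T^{1-\mu}-(Y|\delta K)+\kappa^2q\big].$$

Using (4.11), (5.1), (A.4) and (A.5), the first two terms are

$$\begin{aligned}{\rm res}\,Y\Delta_T^{1-\mu}&=t_1+{\rm res}\,\tilde Y\Delta_T^{1-\mu}=(\mu-1)^2J+\tfrac23(\mu-1)(\mu-8)Q,\\(Y|\delta K)&=(F|\delta K)-\tfrac12\kappa\Theta+\kappa(\tilde Y|F)+\langle(2b-\iota)R_3\rangle\\&=(\mu-1)^2J+\frac{2(\mu-1)(\mu-2)(\mu-3)Q}{3\mu}.\end{aligned}\tag{5.5}$$

Thus $J$ cancels from $m_2$ in every dimension.

Similarly the planar part of $m_1$ is

$$2t_0-e_0+\big[(\delta K|\delta K)-\tfrac12(\mu-3)^2\kappa^2\Theta\big]-\kappa^3q+\big[\langle\mathcal N\rangle+{\rm res}\,Z\Delta_T^{1-\mu}-(Z|\delta K)\big].\tag{5.6}$$

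From (4.11),

$$(\delta K|\delta K)=2\kappa(F|\delta K)-\kappa^2t_2+\langle R_3R_3\rangle,\qquad(Z|\delta K)=\kappa(Z|F)+2\langle\iota R_3\rangle .$$

The second bracket of (5.6) is then $(16\mu^2-18\mu-3)J/2\mu$, and the first is

$$\begin{aligned}&-\frac{(2\mu^7-5\mu^6+14\mu^5-20\mu^4-43\mu^3+151\mu^2-162\mu+81)J}{18\mu(\mu^2-1)}\\&-\frac{(\mu-2)^2(\mu-3)(4\mu^3-5\mu^2+3\mu+1)Q}{6\mu(\mu+1)(\mu-1)^2}.\end{aligned}$$

The abelian part of $m_1$ is $-Z_0\mathcal K$. Including the colour weights we obtain

$$m_1=(3-\mu)\rho_1J+\rho_2Q,\qquad m_2=\rho_3Q,\tag{5.7}$$

where

$$\begin{aligned}\rho_1&=-\frac{4(\mu-4)(2\mu-1)(2\mu-3)(5\mu^2-9\mu+1)}{9\mu(\mu+1)}C_F+\frac{p_6(\mu)}{6\mu(\mu^2-1)}C_A,\\ \rho_2&=-\frac{(\mu-2)^2}{\mu(\mu^2-1)}\Big[\frac49(\mu-3)(\mu-4)^2(2\mu-1)(2\mu-3)C_F+\frac{p_7(\mu)}{48(\mu-1)^2}C_A\Big],\\ \rho_3&=\Big[\frac{6(\mu-1)(\mu+2)}\mu-\frac{3(\mu-2)^2(2\mu-3)}{8\mu(\mu-1)^2}\Big]C_A,\end{aligned}\tag{5.8}$$

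and

$$\begin{aligned}p_6&=16\mu^6-144\mu^5+494\mu^4-703\mu^3+410\mu^2-74\mu-2,\\p_7&=32\mu^7-16\mu^6-1216\mu^5+5896\mu^4-12142\mu^3+12527\mu^2-6293\mu+1206 .\end{aligned}$$

The combination $m_1+\frac1{12}m_2$ vanishes at $\mu=3$, as section 3 requires.

Finally we turn to $I_2$ and $I_3$. The cubic term needs only leading symbols. It is $f^{(3)}=-9qC_A/z^3$, so that $I_3=-\frac92qC_A$.

The quadratic term comes from $-\frac92{\rm Tr}(Y\mathcal M^{-1})^2$ at $w=0$. There $\mathcal M$ is $\Delta_T^2z(\Delta_T)$ plus an operator with leading symbol $[\kappa(z-u_0)-\frac14u_0]\Phi$.

For a function $g$ of $\Delta_T$, the dimension six part of ${\rm Tr}(Yg)^2$ is a quadratic form with constant coefficients in $\mathcal G=k^{\mu+1}g(k^2)$ and its logarithmic derivatives. Equation (5.1) fixes this form, up to a total derivative, to be

$$(Y|Y)\mathcal G^2+2\Theta\Big(\frac{d\mathcal G}{d\ln k^2}\Big)^2 .$$

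Here $\mathcal G=k^{-\epsilon}/z$, and the total derivative vanishes at both ends of the integral in (3.5). With $y=u_0/z$ we find

$$I_2=-\tfrac92C_A\int_0^1dy\,\Big[(Y|Y)+2\epsilon^2\Theta\big(\tfrac12-y\big)^2-2q\big(\kappa(1-y)-\tfrac14y\big)\Big].$$

Moreover

$$(Y|Y)=t_2-\Theta+2(\tilde Y|F)+\langle(2b-\iota)^2\rangle=\frac{\mu-3}{2\mu}\big[(\mu-1)J+(2\mu-3)Q\big].$$

Hence

$$I_2=\frac{3(3-\mu)(\mu-1)}{\mu+1}C_AJ+\rho_4Q,\qquad\rho_4=\Big[\frac{3(3-\mu)(\mu^2+\mu-3)}{\mu(\mu+1)}-\frac{9(2\mu-3)(3\mu-5)}{16\mu(\mu-1)}\Big]C_A.\tag{5.9}$$

## 6 Renormalization group functions.

Substituting into (3.6) gives our main result,

$$\boxed{\begin{aligned}\beta_u={}&\frac{4n}{15}+\frac{83}{20}C_A+\frac12\int_0^xdy\,\Omega(y)\rho_1(3+y)-\frac32C_Ah^2\frac d{dx}\Big[\frac{x^2(2+x)}{4+x}\Omega(x)\Big],\\ \beta_v={}&\frac n{45}+\frac{937}{2560}C_A-\frac14\int_0^x\frac{dy}y\,\Omega(y)\Big[\rho_2(3+y)+\frac{\rho_3(3+y)}{12}\Big]+\frac h4\Omega(x)\rho_3(3+x)\\&+\frac{h^2}4\frac d{dx}\big[x\,\Omega(x)\rho_4(3+x)\big]-\frac9{16}C_Ah^3\frac{d^2}{dx^2}\Big[\frac{x^2(3+2x)}{3+x}\Omega(x)\Big].\end{aligned}}\tag{6.1}$$

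The corrections are $O(1/n)$ at fixed $x$ and $h$. The coefficient of $x^{L-1}$ is the $N_f^{L-1}$ term at $L$ loops, and $\beta_1$ and $\beta_2$ follow from (2.2). To expand (6.1) we use

$$\Omega=1+\tfrac{16}{15}x-\tfrac{59}{60}x^2+\big(\tfrac{11}{12}-2\zeta_3\big)x^3+\dots$$

At one loop $\beta_u$ is independent of $h$. The $h$ dependence of $\beta_v$ is $(\frac{637}{128}h-\frac9{32}h^2-\frac98h^3)C_A$, in agreement with [2, 3].

At two loops the coefficients of $x$ are

$$\begin{aligned}\beta_u&:\quad\tfrac{95}{18}C_F+\big(\tfrac{1171}{288}-\tfrac32h^2\big)C_A,\\ \beta_v&:\quad\tfrac5{72}C_F+\big(\tfrac{10943}{9216}+\tfrac{3413}{480}h-\tfrac{657}{320}h^2-\tfrac{189}{40}h^3\big)C_A.\end{aligned}$$

In the original couplings these become

$$\begin{aligned}\beta_1&:\quad-\frac{ng_1^3}{4320}\big[3040C_Fg_1^2+(1328g_1^2+624g_1g_2-96g_2^2)C_A\big],\\ \beta_2&:\quad\frac{ng_1^2}{14400}\big[(61600g_1^3-30400g_1^2g_2)C_F\\&\qquad\qquad\quad-(7052g_1^3+20296g_1^2g_2-8868g_1g_2^2+1056g_2^3)C_A\big].\end{aligned}\tag{6.2}$$

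All ten coefficients agree with the diagrammatic computation of [2].

At three loops the $N_f^2$ terms are

$$\begin{aligned}\beta_1&:\quad n^2g_1^5\Big[-\frac{629}{4050}C_Fg_1^2+\Big(\frac{1543}{97200}g_1^2-\frac{1027}{13500}g_1g_2+\frac{79}{6750}g_2^2\Big)C_A\Big],\\ \beta_2&:\quad n^2g_1^4\Big[\Big(\frac{2537}{2700}g_1^3-\frac{629}{1350}g_1^2g_2\Big)C_F\\&\qquad\quad+\Big(-\frac{136843}{162000}g_1^3+\frac{581489}{324000}g_1^2g_2-\frac{4337}{6000}g_1g_2^2+\frac{503}{6750}g_2^3\Big)C_A\Big].\end{aligned}\tag{6.3}$$

The $C_F$ term of $\beta_1$ agrees with the three loop abelian result of [2]. The $C_A$ terms of $\beta_1$ fall within the scope of [5], although we have not made that comparison. The expression for $\beta_2$ is new.

At four loops the coefficients of $x^3$ are

$$\begin{aligned}\beta_u&:\quad-\tfrac{85181}{38880}C_F+\big(-\tfrac{40303}{124416}+\tfrac{187}{80}h^2\big)C_A,\\ \beta_v&:\quad-\tfrac{11129}{155520}C_F+\Big[\tfrac{2755211}{4976640}+\big(\tfrac{93751}{34560}-\tfrac{637}{64}\zeta_3\big)h\\&\qquad\qquad\qquad\qquad+\big(\tfrac{817}{480}+\tfrac94\zeta_3\big)h^2+\big(\tfrac{45}2\zeta_3-\tfrac{137}{24}\big)h^3\Big]C_A .\end{aligned}\tag{6.4}$$

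The singularity of (6.1) nearest the origin is at $x=-2$, which corresponds to $d=2$. So the series converge for $|ng_1^2|<15/2$. There is no singularity at positive $x$.

The large $N_f$ fixed point lies at $x=-\epsilon$ and $h=0$ at leading order. Linearizing (3.6) there gives the stability matrix

$$\epsilon+\frac{15\,\epsilon\,\Omega(-\epsilon)}{16n}\,m,$$

where $m$ is the map $O_i\mapsto m_i$. By (5.7) this matrix is triangular. For generic $d$ the two scaling dimensions are therefore

$$\Delta_{(DF)^2}=6+2(3-\mu)\eta\rho_1,\qquad\Delta_{F^3}=6+\eta\rho_3,\qquad\eta=\frac{\Gamma(2\mu)}{8n\,\Gamma(2-\mu)\Gamma^3(\mu)},\tag{6.5}$$

up to terms of order $1/N_f^2$.

These can be tested away from six dimensions. Near $d=4$ the quantity $\eta$ reduces to the critical value $\bar a$ of $g^2/16\pi^2$, and (6.5) becomes

$$\Delta_{F^3}=6+12C_A\bar a,\qquad\Delta_{(DF)^2}=6+\tfrac13(8C_F+31C_A)\bar a .$$

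The first is the known one loop value, [14].

For the second, the equation of motion relates $(DF)^2$ to the square of the colour current. That operator has canonical dimension $2d-2$ and one loop diagonal anomalous dimension $\frac13(16n+8C_F-13C_A)\bar a$, [15]. Its mixing with other four-quark operators affects the eigenvalue only at the next order in $1/N_f$. Using the fixed point condition $4-d=\frac23(4n-11C_A)\bar a$ reproduces the value above.

## 7 Discussion.

We have extended the two loop $\beta$-functions of [2] to all loop orders at $O(1/N_f)$, with their full dependence on the second coupling. The result covers one power of $N_f$ at each loop order. In particular the terms of the three loop $\beta_2$ with fewer than two quark loops are still unknown, and (6.3) and (6.4) will provide checks when they are computed. The coefficients derived here do not by themselves locate the conformal window at finite $N_f$.

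One structural feature is that $\beta_u$ has no term linear in $h$. At every loop order, therefore, the leading $N_f$ part of $\beta_1$ depends on $g_2$ only through $(g_2-\frac{13}4g_1)^2$. This follows from the cancellation in (5.5), which holds in every dimension. The absence of $g_2$ from the one loop $\beta_1$, which was remarked on in [3], is the combination of this cancellation with the zero of $(Y|Y)$ at $d=6$. It would be interesting to know whether a symmetry underlies the cancellation and whether it persists at $O(1/N_f^2)$.

## A Traces over transverse fields.

Write $\Pi=1-P$. From $\Delta D=D\Delta_0-j$ it follows that

$$\Delta^sD=D\Delta_0^s-\mathcal J_s,$$

where $\mathcal J_s$ has symbol $sj(k^2)^{s-1}$ up to terms of dimension five. The off-diagonal blocks of $\Delta$ begin at dimension three, so they enter at most quadratically. Hence

$$\begin{aligned}P\Delta^sP&=\Delta^s-D\Delta_0^{s-1}D^\dagger+P\mathcal J_s\Delta_0^{-1}D^\dagger+D\Delta_0^{-1}\mathcal J_s^\dagger\\&=\Delta_T^s+\tfrac12s(s-1)(k^2)^{s-2}\mathcal N\end{aligned}\tag{A.1}$$

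through dimension six.

By (4.3) the symbol of $\Delta^s$ is $1-2sF+\frac13s(s-1)ik\cdot j+\dots$. By (4.1) the transverse part of the symbol of $-D\Delta_0^{s-1}D^\dagger$ is $\frac12\Phi+\frac23(s-1)b$. The transverse symbols through dimension three are therefore

$$\Delta_T^s:\ P_0+(\tfrac12-2s)\Phi+\tfrac13(s-1)(s\iota+2b),\qquad PFP:\ \Phi-b .\tag{A.2}$$

The other components are fixed by $D^\dagger P=0$ and (4.1). They are

$$\begin{aligned}\Delta_T^s&:\quad k\cdot\sigma_2=-(s+\tfrac12)\phi,\\&\phantom{:}\quad k\cdot\sigma_3=-i\big[\tfrac16(7s-1)P_0j+\tfrac13(s-1)^2\phi'+\tfrac13(2s+1)k(k\cdot j)\big],\\PFP&:\quad k\cdot\sigma_2=0,\qquad k\cdot\sigma_3=\tfrac i2(P_0j-\phi').\end{aligned}\tag{A.3}$$

Here $\sigma_2$ is antisymmetric and $\sigma_3$ is symmetric. Pairing these symbols with those of the local operators, using (2.6), gives

$$\begin{aligned}{\rm res}\,\Delta_T^{1-\mu}j\cdot D&=\Big[\frac1{2\mu}-\frac{(\mu-1)(2\mu-1)}6\Big]J,&{\rm res}\,\Delta_T^{1-\mu}dj&=(4\mu-5)J,\\{\rm res}\,\Delta_T^{1-\mu}B&=\Big[\frac{11}{12}-\frac\mu6-\frac1{2\mu}\Big]J-\frac Q2,&{\rm res}\,\Delta_T^{1-\mu}\Sigma&=(4\mu-5)Q,\end{aligned}\tag{A.4}$$

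and

$$\begin{aligned}(j\cdot D|F)&=\frac J{2\mu},&(dj|F)&=\frac{2(\mu-1)J}\mu,\\(B|F)&=-\langle bb\rangle+\frac J{4\mu}-\frac W2,&(\Sigma|F)&=\frac{2(\mu-1)Q}\mu .\end{aligned}\tag{A.5}$$

For scalars the same method gives ${\rm res}\,\Delta_0^{1-\mu}j\cdot D=-(\mu-1)J/6$.

To find $t_0$, note that the longitudinal block of $\Delta$ is equivalent to

$$\Delta_L=\Delta_0+\Delta_0^{-1/2}(j\cdot D)\Delta_0^{-1/2}.$$

With $s=3-\mu$ we have

$$\begin{aligned}t_0&={\rm res}\,\Delta^s-{\rm res}\,\Delta_L^s-s(s-1)\langle\mathcal N\rangle,\\{\rm res}\,\Delta_L^s&={\rm res}\,\Delta_0^s-\frac{s(\mu-1)J}6-\frac{s(s-1)J}{4\mu}.\end{aligned}$$

The residues of $\Delta^s$ and $\Delta_0^s$ are $(\mu-1)(\mu-2)(\mu-3)$ times the trace of $H_3$. That trace is $2\mu\chi+\frac23J$ for $\Delta$ and $\chi$ for $\Delta_0$. This gives the first line of (5.2).

For $t_1$, the terms containing both $F$ and $\mathcal J$ are quadratic in the background. They can be evaluated on a plane wave of momentum $p$, with $k_\pm=k\pm p/2$. Expanding $k_-\cdot F\,P_0(k_+)\,j\;(k_+^2)^s/k_-^2$ to first order in $p$ gives

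$${\rm res}\,F\Delta_T^s\mathcal J_{s'}\Delta_0^{-1}D^\dagger=\frac{s'(s+2-\mu)J}{2\mu},\qquad s+s'=2-\mu .$$

Without the factor $\Delta_T^s$, and with $s'=2-\mu$, the result is $s'(1-\mu)J/2\mu$. We also have

$${\rm res}\,F\Delta^{2-\mu}=\tfrac23(\mu-1)(\mu-2)(J+Q),\qquad D^\dagger FD=-j\cdot D-\tfrac12F\cdot F,$$

together with $P\Delta^{s'}\Pi=-P\mathcal J_{s'}\Delta_0^{-1}D^\dagger$. Then (A.1) implies

$$\begin{aligned}{\rm res}\,F\Delta_T^s\Delta^{s'}={}&\tfrac23(\mu-1)(\mu-2)(J+Q)-\frac{(\mu-1)J}6\\&+\frac{[(\mu-2)(2\mu-3)+s'(s'+2\mu-4)]J}{2\mu}.\end{aligned}$$

This equals $t_1$ at both $s'=1$ and $s'=3-2\mu$.

For $t_2$ the terms containing $\mathcal J$ have dimension at least seven and drop out. With $s=(1-\mu)/2$ and $U=FD$,

$$t_2={\rm res}\,(\Delta^sF)^2-2\,{\rm res}\,\Delta^sU\Delta_0^{s-1}U^\dagger+{\rm res}\,(\Delta_0^{s-1}D^\dagger FD)^2 .$$

The last term is $-J/2\mu$. For the first we use the argument of (5.1) without projectors, together with ${\rm res}\,\Delta^{1-\mu}F^2=2(\mu-1)Q$. It equals $2(\mu-1)Q+(\mu-1)^2X/4\mu$.

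For the middle term consider ${\rm res}\,\Delta^{s_1}U\Delta_0^{s_2}U^\dagger$ with $s_1+s_2=-\mu$. By the same commutator expansion it is quadratic in $s_1-s_2$, with leading coefficient $-W/2$. When either power vanishes, it pairs a local operator with a single symbol:

$${\rm res}\,\Delta_0^{-\mu}U^\dagger U=\tfrac12Q,\qquad{\rm res}\,\Delta^{-\mu}UU^\dagger=\tfrac12Q-\tfrac14X-\tfrac12J .$$

These data fix the quadratic. Its value at $s_1-s_2=1$ is $(\mu+1)Q/4\mu$, which gives the last line of (5.2).

## References.

[1] A. Hasenfratz and P. Hasenfratz, Phys. Lett. B297 (1992) 166.

[2] J.A. Gracey, *Six dimensional QCD at two loops*, Phys. Rev. D93 (2016) 025025, arXiv:1512.04443.

[3] L. Casarin and A.A. Tseytlin, JHEP 08 (2019) 159, arXiv:1907.02501.

[4] J.A. Gracey, *Eight dimensional QCD at one loop*, arXiv:1712.02565.

[5] J.A. Gracey, Phys. Rev. D110 (2024) 045015, arXiv:2405.00413.

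[6] A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. 95 (1984) 277.

[7] J.A. Gracey, Phys. Lett. B373 (1996) 178.

[8] T. Alanne, S. Blasi and N.A. Dondi, arXiv:1904.05751.

[9] L.F. Abbott, Nucl. Phys. B185 (1981) 189.

[10] B.S. DeWitt, *Dynamical Theory of Groups and Fields* (Gordon and Breach, 1965).

[11] I. Jack and H. Osborn, Nucl. Phys. B207 (1982) 474.

[12] V.A. Novikov, M.A. Shifman, A.I. Vainshtein and V.I. Zakharov, Fortsch. Phys. 32 (1984) 585.

[13] M. Wodzicki, Lecture Notes in Math. 1289 (1987) 320.

[14] A.Yu. Morozov, Sov. J. Nucl. Phys. 40 (1984) 505.

[15] M. Jamin and M. Kremer, Nucl. Phys. B277 (1986) 349.
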